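\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Stable solutions and loops for indefinite concave-convex problems]{A sharp comparison principle and closed loops of solutions for indefinite concave-convex problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta u=\lambda a(x)u^q+b(x)u^p$, $0<q<1<p$, under Dirichlet or Neumann conditions, when both weights may change sign. We find exactly the exponents for which the solutions are always ordered as they would be for a convex nonlinearity. If $p+q-1\le 9pq$, then for every domain and all weights a stable positive solution lies below every other positive solution, and no three positive solutions are ordered. The comparison principle also covers solutions with dead cores. If $p+q-1>9pq$, then every domain carries smooth weights with arbitrarily many stable positive solutions. We apply the principle to the Dirichlet bifurcation diagram. Under {\it a priori} bounds and positivity, the stable solutions lie on finitely many simple closed curves of solutions, with exactly one solution at each tip and exactly two near it. One of these curves passes through the origin, and there are no further ones if $b\ge0$.
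\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a smooth bounded domain of $\mathbb R^N$, $N\ge1$. We are interested in the structure of the set of nonnegative solutions of
\[
\begin{cases}
-\Delta u=\lambda a(x)u^q+b(x)u^p & \mbox{ in }\Omega,\\
\mathcal Bu=0 & \mbox{ on }\partial\Omega,
\end{cases}
\leqno{(P_\lambda)}
\]
where:
\begin{itemize}
\item $0<q<1<p$ and $\lambda\in\mathbb R$;
\item $\mathcal B$ is the Dirichlet or the Neumann boundary operator;
\item $a,b\in C(\overline\Omega)$, and both may change sign.
\end{itemize}
We write $f(x,s)=f_\lambda(x,s):=\lambda a(x)s^q+b(x)s^p$. We set $H:=H^1_0(\Omega)$ in the Dirichlet case and $H:=H^1(\Omega)$ in the Neumann case.

Solutions are taken in $W^{2,r}(\Omega)$, with $r>\max(N,2)$. A solution is \textit{positive}, written $u\gg0$, if $u>0$ in $\Omega$ and, on $\partial\Omega$, $\frac{\partial u}{\partial\mathbf n}<0$ (Dirichlet) or $u>0$ (Neumann). Since $s^q$ is not Lipschitz, a nontrivial nonnegative solution may vanish on an open set, called a dead core. However, by the strong maximum principle, on each component of
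\[
\Omega_\lambda:=\{x\in\Omega:\lambda a(x)>0\}
\]
it vanishes either nowhere or identically. A \textit{supersolution} is a function $0\le u\in C^1(\overline\Omega)$ with $\int_\Omega\nabla u\cdot\nabla\eta\ge\int_\Omega f(x,u)\eta$ for all $0\le\eta\in H$. A nonnegative solution or a supersolution is \textit{full} if $u>0$ in $\Omega_\lambda$.

A nonnegative solution $u$ is \textit{stable} if
\begin{equation}\label{defQ}
\mathcal Q_u(\varphi):=\int_\Omega|\nabla(u\varphi)|^2-\int_\Omega\big(q\lambda a u^{q+1}+pbu^{p+1}\big)\varphi^2\ge0
\end{equation}
for all Lipschitz functions $\varphi$ on $\overline\Omega$. This is the second variation of the energy in the direction $u\varphi$, and it makes sense in the presence of dead cores. For $u\gg0$, let $\gamma_1(u)<\gamma_2(u)$ be the first two eigenvalues of $-\Delta-f_s(x,u)$ on $H$. Such a solution is stable if and only if $\gamma_1(u)\ge0$.

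For strictly convex nonlinearities, much of the classical theory rests on two facts \cite{Fu,CR,Am}. A stable solution lies below every other solution, and the smaller of two ordered solutions is strictly stable. From these one obtains a smooth minimal branch and uniqueness at its turning point. When $a$ and $b$ change sign, $f(x,\cdot)$ may be convex, concave, concave-convex or convex-concave, depending on $x$. Our first goal is to decide when the two facts survive.

Our second goal concerns the bifurcation diagram. Kaufmann, Ramos Quoirin and Umezu \cite{KRU} constructed, for a class of problems containing $(P_\lambda)$, a bounded subcontinuum of nonnegative solutions that meets the trivial line only at $(0,0)$. They also proved that its nontrivial elements are positive when $b\ge0$ and $q$ is close to $1$. Following \cite{LM}, such a set is said to be of loop type. This property does not say that the set contains a closed curve. Nor does it say where the set turns, which of its solutions are stable, or whether it reaches the extreme values of $\lambda$ for which solutions exist. We address these questions.

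Let us recall the closest earlier results. For $a=b\equiv1$, Ambrosetti, Brezis and Cerami \cite{ABC} found the minimal branch and a second positive solution. The exact number of solutions has been determined in balls \cite{OS,Ta}. Cazenave, Escobedo and Pozio \cite{CEP} studied stability and continuity of the minimal branch for autonomous nonlinearities that are neither concave nor convex. For indefinite weights, two nonnegative solutions for small $\lambda$ were obtained in \cite{DGU}. For the sublinear problem $b\equiv0$, uniqueness and stability results go back to \cite{BPT,BH}. For $-\Delta u=\lambda u+b(x)u^p$ with $b$ changing sign, G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GL1,GL2} proved that the stable positive solution is unique, by continuation and a Picone identity at turning points. We know of no such result for $q<1<p$ and two indefinite weights.

The answer turns out to depend on the condition
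\begin{equation}\label{pq}
p+q-1\le 9pq .
\end{equation}
It does not involve $N$, and it holds for every $p>1$ if $q\ge\frac19$.

\begin{theorem}\label{t1}
Assume \eqref{pq} or $b\ge0$, and let $f_\lambda\not\equiv0$. Under either boundary condition the following assertions hold:
\begin{enumerate}
\item Let $v$ be a stable nonnegative solution of $(P_\lambda)$. Let $u$ be a supersolution with $u>0$ in $\Omega_\lambda\cap\{v>0\}$. Then $v\le u$.
\item If there is a full supersolution, then $(P_\lambda)$ has exactly one stable full solution $u_\lambda$, and it is the least full solution. If $\Omega_\lambda$ has $n$ components, then $(P_\lambda)$ has at most $2^n-1$ nontrivial stable nonnegative solutions.
\item If $v\le u$ are distinct positive solutions, then $\gamma_1(v)>0>\gamma_1(u)$. Consequently, no three distinct positive solutions are ordered, and a positive solution with $\gamma_1=0$ is the only full solution.
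\end{enumerate}
\end{theorem}

No subcriticality of $p$ is required, and nothing is assumed about the zero sets of $a$ and $b$. In particular, there is at most one stable positive solution. The next result shows that \eqref{pq} is optimal, in every domain.

\begin{theorem}\label{t2}
Assume $p+q-1>9pq$. Given $\Omega$, $\mathcal B$ and $n\in\mathbb N$, there exist $a,b\in C_c^\infty(\Omega)$ such that $(P_1)$ has at least $2^n$ stable positive solutions.
\end{theorem}

We turn to the bifurcation diagram of the Dirichlet problem. Set
\[
\mathcal S:=\{(\lambda,u):u\mbox{ is a full solution of }(P_\lambda)\},\qquad
J:=\{\lambda:(\lambda,u)\in\mathcal S\mbox{ for some }u\}.
\]
The set $\mathcal S$ contains all positive solutions. If $a$ changes sign, its only point on the trivial line is $(0,0)$. We shall use the positivity property
\begin{equation}\label{pos}
u\gg0\quad\mbox{for all }(\lambda,u)\in\mathcal S\setminus\{(0,0)\}.
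\end{equation}

\begin{theorem}\label{t3}
Let $\mathcal Bu=u$, let $a$ change sign, and let $b\not\equiv0$. Assume \eqref{pq} or $b\ge0$, and suppose that $\mathcal S$ is bounded in $\mathbb R\times C(\overline\Omega)$. Then $J$ is a compact neighborhood of $0$, and $\lambda\mapsto u_\lambda$ is continuous from $J$ to $C^1(\overline\Omega)$, with $u_0=0$. If \eqref{pos} also holds, then:
\begin{enumerate}
\item There is a finite set $\Sigma$, with $\partial J\subset\Sigma\subset J\setminus\{0\}$, such that $(P_\lambda)$ has exactly one positive solution for $\lambda\in\Sigma$ and at least two for $\lambda\in J\setminus(\Sigma\cup\{0\})$. It has exactly two if $\lambda\in J\setminus\Sigma$ is close to $\Sigma$. On $J\setminus(\Sigma\cup\{0\})$, $u_\lambda$ is analytic in $\lambda$ and $\gamma_1(u_\lambda)>0$.
\item Let $(\alpha,\beta)$ be a component of $J\setminus\Sigma$. Then $\mathcal S$ contains a simple closed curve formed by $\{(\lambda,u_\lambda):\alpha\le\lambda\le\beta\}$ and an open arc of unstable positive solutions with $\alpha<\lambda<\beta$.
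\item If $b\ge0$, then $J=[\Lambda_-,\Lambda_+]$ with $\Lambda_-<0<\Lambda_+$, and $\Sigma=\{\Lambda_-,\Lambda_+\}$. Both $(\Lambda_\pm,u_{\Lambda_\pm})$ are quadratic turning points.
\end{enumerate}
\end{theorem}

To verify these hypotheses we use the conditions
\begin{equation}\label{Hab}
\begin{cases}
(N-2)p<N+2,\\
b\in C^1(\overline\Omega),\quad b\ne0\mbox{ on }\partial\Omega,\quad\nabla b\ne0\mbox{ on }\{b=0\},\\
\pm a(x_\pm)>0\mbox{ and }b(x_\pm)>0\mbox{ for some }x_\pm\in\Omega .
\end{cases}
\end{equation}

\begin{theorem}\label{t4}
Let $\mathcal Bu=u$.
\begin{enumerate}
\item Under \eqref{Hab}, $\mathcal S$ is bounded for every $q$, and \eqref{pos} holds for $q$ close to $1$. For such $q$, all the hypotheses of Theorem \ref{t3} are satisfied.
\item For every $\Omega$ and every $p>1$ with $(N-2)p<N+2$, there are smooth $a,b$ satisfying \eqref{Hab} such that $J$ is disconnected for all $q$ close to $1$.
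\item Let $a$ change sign, and let $b\in C^1(\overline\Omega)$ with $b>0$ on $\overline\Omega$. If $p$ and $q$ are both close to $1$, then $\mathcal S$ is exactly one simple closed curve. There are exactly two positive solutions for every $\lambda\in(\Lambda_-,\Lambda_+)\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{rem}\strut
\begin{enumerate}
\item Theorem \ref{t3} applies to $(P_\lambda)$ under the assumptions of \cite[Theorem 1.1(ii)]{KRU}. Indeed, \eqref{pos} then follows from Proposition \ref{p:pos} below, and positive solutions are bounded by \cite[Section 4]{KRU}. In that setting there is thus a closed curve of solutions through $(0,0)$. It covers the whole existence interval and contains every stable positive solution.
\item Let $\Omega\subset\mathbb R^2$ be convex, let $b\equiv1$, and let $a$ change sign. It was recently proved that $(P_0)$ has a unique positive solution, and that this solution is nondegenerate \cite{BCDT,CLPZZ}. By compactness of $\mathcal S$, Lemma \ref{l:small} and Theorem \ref{t1}(ii), $(P_\lambda)$ then has exactly two full solutions for small $|\lambda|$.
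\item Apart from these cases and Theorem \ref{t4}(iii), we do not determine the number of unstable solutions far from $\Sigma$. In particular, we do not settle the exact multiplicity problem for $a=b\equiv1$ in convex domains.
\end{enumerate}
\end{rem}

\section{Preliminaries}

Under the assumptions of Theorem \ref{t1} we fix an auxiliary exponent $\sigma$. If \eqref{pq} holds, we take $\sigma:=p$. Otherwise $b\ge0$, and we take $\sigma\in(1,p)$ close to $1$. In both cases
\begin{equation}\label{R}
R:=(\sigma-1)(1-q)\le8\sigma q .
\end{equation}
For $h\in C^2((0,\infty))$ we put
\[
\mathcal Dh:=s^2h''-(\sigma+q-1)sh'+\sigma qh .
\]
Then $\mathcal Ds^m=(m-q)(m-\sigma)s^m$ for all $m\in\mathbb R$. Hence
\begin{equation}\label{Df}
\mathcal Df(x,\cdot)=(p-q)(p-\sigma)b(x)s^p\ge0 .
\end{equation}
The inequality $\mathcal Dh\ge0$ is a form of convexity. Indeed, if we write $h(s)=s^q\tilde h(t)$ with $t=s^{\sigma-q}$, then
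\begin{equation}\label{tilde}
\mathcal Dh=(\sigma-q)^2s^qt^2\,\tilde h''(t).
\end{equation}
Condition \eqref{pq} comes from the following computation.

\begin{lem}\label{l:xi}
Let $\xi(s)=As^q+Bs^\sigma$ with $(A,B)\ne(0,0)$. Under \eqref{R}, $\mathcal D(\xi\xi')$ is nonnegative and has at most one zero. If instead $R>8\sigma q$, then $\mathcal D(\xi\xi')(1)<0$ for some $A,B>0$.
\end{lem}

\begin{proof}
We have $\xi\xi'=qA^2s^{2q-1}+(\sigma+q)ABs^{\sigma+q-1}+\sigma B^2s^{2\sigma-1}$. Therefore
\[
s\,\mathcal D(\xi\xi')=c_1(As^q)^2-c_2(As^q)(Bs^\sigma)+c_3(Bs^\sigma)^2,
\]
with the positive constants
\[
c_1=q(1-q)(\sigma+1-2q),\quad c_2=(\sigma+q)R,\quad c_3=\sigma(\sigma-1)(2\sigma-1-q).
\]
Now $(\sigma+1-2q)(2\sigma-1-q)=2(\sigma-q)^2+R$ and $(\sigma+q)^2=(\sigma-q)^2+4\sigma q$. It follows that
\[
4c_1c_3-c_2^2=R(\sigma-q)^2(8\sigma q-R),
\]
which gives both assertions.
\end{proof}

For $z>0$, $z\ne1$, we define
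\[
\rho(z):=\frac{\sigma-q}{z^q-z^\sigma},\qquad
\kappa(z):=\frac{\sigma z^q-qz^\sigma}{z^q-z^\sigma},\qquad
k(z):=\kappa(z)-1-z\rho(z),
\]
and the linear functional
\[
\ell_z(h):=h'(1)-\kappa(z)h(1)+\rho(z)h(z).
\]
It annihilates $s^q$ and $s^\sigma$.

\begin{lem}\label{l:ell}
If $\mathcal Dh\ge0$, then $(1-z)\ell_z(h)\ge0$. The inequality is strict unless $\mathcal Dh\equiv0$ between $z$ and $1$. In particular, $k>0$ on $(0,1)$.
\end{lem}

\begin{proof}
With $\zeta=z^{\sigma-q}$ we have
\[
\ell_z(h)=(\sigma-q)\Big(\tilde h'(1)-\frac{\tilde h(1)-\tilde h(\zeta)}{1-\zeta}\Big),
\]
and $\tilde h$ is convex by \eqref{tilde}. For the last assertion take $h(s)=-s$. Then $\mathcal Dh=Rs>0$ and $\ell_z(h)=k(z)$.
\end{proof}

Applying the lemma to $h(s)=f(x,sv)$, we obtain from \eqref{Df} that
\begin{equation}\label{fs}
(1-z)\big\{vf_s(x,v)-\kappa(z)f(x,v)+\rho(z)f(x,zv)\big\}\ge0\qquad\mbox{for }v>0 .
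\end{equation}

We close this section with two sources of stable solutions. Let
\[
I(w):=\int_\Omega\Big(\frac{|\nabla w|^2}2-\frac{\lambda a\,w^{q+1}}{q+1}-\frac{b\,w^{p+1}}{p+1}\Big).
\]
If $\underline w\le\overline w$ are a bounded nonnegative subsolution and a bounded supersolution, then $I$ attains its minimum on $\{w\in H:\underline w\le w\le\overline w\}$, and every minimizer solves $(P_\lambda)$. See \cite[Theorem I.2.4]{St}; the proof is the same for the Neumann condition.

\begin{lem}\label{l:exist}
Below every full supersolution $\overline w$ there is a stable full solution.
\end{lem}

\begin{proof}
Let $v$ minimize $I$ between $0$ and $\overline w$. Suppose that $v$ vanishes on a component of $\Omega_\lambda$, and take $0\le\eta\in C_c^\infty$, $\eta\not\equiv0$, supported there. For small $t>0$, $v+t\eta$ is admissible, and $I(v+t\eta)=I(v)+I(t\eta)<I(v)$ because $q<1$. This is impossible, so $v$ is full.

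If $\varphi$ is Lipschitz, then $v(1-t|\varphi|)$ is admissible for small $t\ge0$. The first derivative of its energy vanishes at $t=0$, so the second is nonnegative. Thus $\mathcal Q_v(\varphi)=\mathcal Q_v(|\varphi|)\ge0$.
\end{proof}

We denote by $\lambda_1(D)$ the first Dirichlet eigenvalue of $-\Delta$ in $D$.

\begin{lem}\label{l:small}
Let $\mathcal Bu=u$, and let $u$ be a nonnegative solution with
\[
(p-q)\|b\|_\infty\|u\|_\infty^{p-1}<(1-q)\lambda_1(\Omega).
\]
Then $u$ is stable. If $u\gg0$, then $\gamma_1(u)>0$.
\end{lem}

\begin{proof}
We test the equation with $u\varphi^2$ to eliminate $a$ from \eqref{defQ}. This gives
\[
\mathcal Q_u(\varphi)=\int_\Omega\Big(qu^2|\nabla\varphi|^2+(1-q)|\nabla(u\varphi)|^2-(p-q)bu^{p-1}(u\varphi)^2\Big).
\]
Poincar\'e's inequality concludes the proof.
\end{proof}

\section{A Picone type identity and turning points}

\subsection{The identity}
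Inequality \eqref{fs} bounds the linearized potential at one solution by the Laplacians of two solutions, and no weight appears in the bound. After integration by parts one is left with the quadratic form
\[
\Theta_z(X,Z):=k(1+k)|X|^2+(k'-2k\rho)X\cdot Z+(\rho^2-\rho')|Z|^2,\qquad X,Z\in\mathbb R^N,
\]
whose coefficients are evaluated at $z$. Put
\[
E:=\kappa X-\rho(zX+Z)=(1+k)X-\rho Z .
\]
Since $\kappa'-z\rho'=k'+\rho$, we may also write
\begin{equation}\label{Theta}
\Theta_z(X,Z)=E\cdot(E-X)+Z\cdot\big(\kappa'X-\rho'(zX+Z)\big).
\end{equation}

\begin{lem}\label{l:picone}
Let $u,v,\phi$ be $C^1$ functions on an open set where $u,v>0$ and $u\ne v$. Set $z=u/v$, $X=\nabla v/v$ and $Z=\nabla z$. Then
\begin{equation}\label{picone}
|\nabla\phi|^2-\nabla v\cdot\nabla\frac{\kappa(z)\phi^2}{v}+\nabla u\cdot\nabla\frac{\rho(z)\phi^2}{v}
=|\nabla\phi-\phi E|^2-\phi^2\,\Theta_z(X,Z).
\end{equation}
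Moreover, under \eqref{R}, the form $(1-z)\Theta_z$ is positive definite for every $z\ne1$.
\end{lem}

\begin{proof}
We have $\nabla u/v=zX+Z$. So the left side of \eqref{picone} equals
\[
|\nabla\phi|^2-E\cdot(2\phi\nabla\phi-\phi^2X)-\phi^2Z\cdot\big(\kappa'X-\rho'(zX+Z)\big),
\]
and \eqref{picone} follows from \eqref{Theta}.

For the last assertion it suffices to take real numbers $(X,Z)\ne(0,0)$. Let $\xi=As^q+Bs^\sigma$ be determined by
\[
\xi(1)=X,\qquad\xi(z)=zX+Z .
\]
The relation $\ell_z(\xi)=0$ gives $E=\xi'(1)$. For fixed $\xi$ this relation holds for all $z$, and differentiating it gives $\kappa'\xi(1)-\rho'\xi(z)=\rho\xi'(z)$. Thus \eqref{Theta} becomes
\[
\Theta_z(X,Z)=\xi'(1)^2+\rho\,\xi(z)\xi'(z)-\xi(1)\big(\xi'(1)+\rho z\xi'(z)\big).
\]
The function $s\xi'$ is also a combination of $s^q$ and $s^\sigma$. Hence $\ell_z(s\xi')=0$, that is,
\[
\xi'(1)+\rho z\xi'(z)=\kappa\xi'(1)-\xi''(1).
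\]
Substituting, we arrive at
\[
\Theta_z(X,Z)=\ell_z(\xi\xi').
\]
The assertion now follows from Lemmas \ref{l:xi} and \ref{l:ell}.
\end{proof}

Where $u>v$, the right side of \eqref{picone} is nonnegative for every $\phi$. Where $u<v$, we make it nonpositive by a suitable choice of $\phi$. For $0\le z<1$ let
\[
\Phi(z):=\frac1{\sqrt{1+k(z)}}\exp\Big(-\int_0^z\frac{\rho}{1+k}\Big),\qquad\Psi(z):=\sqrt{k(z)}\,\Phi(z).
\]
As $z\to0^+$ we have $k\to\sigma-1$ and $\rho=O(z^{-q})$. So $\Phi$ and $\Psi$ are continuous and positive on $[0,1)$.

Near $z=1$ the functions $k$ and $\rho-\frac1{1-z}$ are analytic, with $k(1)=0$ and $k'(1)=-R/2$. So $\Phi/(1-z)$ is analytic and positive there. It follows that $\Phi$, $\Psi$, $\kappa\Phi^2$ and $\rho\Phi^2$, extended by zero to $z\ge1$, are locally Lipschitz on $(0,\infty)$. Moreover,
\begin{equation}\label{rhoPhi}
0\le\rho(z)\Phi(z)^2\le Cz^{-q}.
\end{equation}

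\begin{lem}\label{l:test}
There is a continuous function $\tau>0$ on $(0,1)$ with the following property. If $u<v$ and $\phi=v\Phi(z)$ in Lemma \ref{l:picone}, then the right side of \eqref{picone} equals
\[
-|\nabla(v\Psi(z))|^2-\tau(z)\phi^2|\nabla z|^2 .
\]
\end{lem}

\begin{proof}
Let $m:=\frac{k'-2k\rho}{2k(1+k)}$. Completing the square, we have
\[
\Theta_z(X,Z)=k(1+k)|X+mZ|^2+\tau(z)|Z|^2,
\]
and $\tau>0$ by Lemma \ref{l:picone}. The definitions give $\Phi'/\Phi=-\rho-km$ and $\Psi'/\Psi=m$. Hence
\[
\nabla\phi-\phi E=-k\phi(X+mZ),\qquad\nabla(v\Psi(z))=\sqrt k\,\phi(X+mZ),
\]
and the lemma follows.
\end{proof}

\subsection{Turning points}\label{s:turn}
Here $\mathcal Bu=u$. Let $W:=W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)$ and $\delta(x):=\mathrm{dist}(x,\partial\Omega)$. On the open set $\{u\in W:u\gg0\}$ we define
\[
\mathcal F(\lambda,u):=-\Delta u-f_\lambda(\cdot,u)\in L^r(\Omega).
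\]
For $h\in W$ we have $\|h/u\|_\infty\le C\|h\|_{C^1(\overline\Omega)}$. The binomial series then shows that $\mathcal F$ is real analytic. It also depends smoothly on $a,b\in C(\overline\Omega)$ and on $q$, including at $q=1$.

The operator $\mathcal F_u=-\Delta-f_s(\cdot,u)$ is a compact perturbation of an isomorphism, so it is Fredholm of index zero. Since $\delta f_s(\cdot,u)$ is bounded, Hardy's inequality and a bootstrap show that its eigenfunctions belong to $W$. The function $\delta f_s(\cdot,u)\in L^\infty(\Omega)$ depends continuously on $u$, $\lambda$, the weights and the exponents. By Hardy's inequality again, so do $\gamma_1$ and $\gamma_2$.

The next lemma extends to $q<1$ the computation used in \cite{GL1,GL2}.

\begin{lem}\label{l:fold}
Let $u$ be a positive solution with $\gamma_1(u)=0$. Let $\phi>0$ be a first eigenfunction, and set $\psi:=\phi/u$. Then
\begin{equation}\label{fss}
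\int_\Omega f_{ss}(x,u)\phi^3\ge R\int_\Omega|\nabla(u\psi^{3/2})|^2+\frac{8\sigma q-R}4\int_\Omega u^2\psi|\nabla\psi|^2 ,
\end{equation}
and the right side is positive. In addition,
\begin{equation}\label{trans}
(1-q)\lambda\int_\Omega au^q\phi=(p-1)\int_\Omega bu^p\phi .
\end{equation}
\end{lem}

\begin{proof}
Both $\psi$ and $u\nabla\psi$ are bounded, so $u\psi^j\in H^1_0(\Omega)$ for $j\ge1$. Let $I_1:=\int_\Omega\nabla u\cdot\nabla(u\psi^3)$ and $I_2:=\int_\Omega u^2\psi|\nabla\psi|^2$. We test the equation for $u$ with $u\psi^3$, and the equation for $\phi$ with $u\psi^2$. This gives
\[
\int_\Omega f\,u\psi^3=I_1,\qquad\int_\Omega f_s\,u^2\psi^3=I_1+2I_2 .
\]
Multiplying \eqref{Df} at $s=u$ by $u\psi^3$ and integrating, we find
\[
\int_\Omega f_{ss}\phi^3\ge RI_1+2(R+\sigma q)I_2 .
\]
Since $\int_\Omega|\nabla(u\psi^{3/2})|^2=I_1+\frac94I_2$, this is \eqref{fss}. Its right side is positive by \eqref{R}, because $0\not\equiv u\psi^{3/2}\in H^1_0(\Omega)$. Finally, $\int_\Omega f\phi=\int_\Omega\nabla u\cdot\nabla\phi=\int_\Omega f_su\phi$, which is \eqref{trans}.
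\end{proof}

\begin{prop}\label{p:local}
Let $u$ and $\phi$ be as in Lemma \ref{l:fold}, with $\lambda=\lambda_0$. There is an analytic function $c$, defined near $\lambda_0$, with
\[
c(\lambda_0)=0,\qquad c'(\lambda_0)=\int_\Omega au^q\phi,
\]
such that for $\lambda$ near $\lambda_0$ the solutions of $(P_\lambda)$ near $u$ are as follows. There are two if $c(\lambda)<0$, and both are nondegenerate. There is one if $c(\lambda)=0$, and it is degenerate. There is none if $c(\lambda)>0$. These solutions depend continuously on $\lambda$.
\end{prop}

\begin{proof}
The kernel of $\mathcal F_u(\lambda_0,u)$ is $\mathbb R\phi$, and its range is $\{g:\int_\Omega g\phi=0\}$. By the Lyapunov--Schmidt reduction, the nearby solutions are the functions $u+t\phi+w(\lambda,t)$ for which
\[
G(\lambda,t):=-\int_\Omega\phi\,\mathcal F\big(\lambda,u+t\phi+w(\lambda,t)\big)=0 .
\]
Here $w$ is analytic, with $w=w_t=0$ at $(\lambda_0,0)$. Such a solution is nondegenerate exactly when $G_t\ne0$. At $(\lambda_0,0)$ we have
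\[
G=G_t=0,\qquad G_{tt}=\int_\Omega f_{ss}\phi^3>0,\qquad G_\lambda=\int_\Omega au^q\phi .
\]
So $G(\lambda,\cdot)$ is strictly convex near $0$, and we let $c(\lambda)$ be its minimum value.
\end{proof}

\section{A priori bounds and positivity}

Throughout this section $\mathcal Bu=u$. We shall often use the following fact, which is proved by testing with the first eigenfunction:
\begin{equation}\label{ball}
\mbox{if $u>0$ in a ball $B$, then $-\Delta u>\lambda_1(B)u$ cannot hold throughout $B$.}
\end{equation}

\begin{lem}\label{l:compact}
If $\mathcal S$ is bounded in $\mathbb R\times C(\overline\Omega)$, then it is compact in $\mathbb R\times W$.
\end{lem}

\begin{proof}
Let $(\lambda_n,u_n)\in\mathcal S$. By elliptic regularity, a subsequence converges in $\mathbb R\times W$ to a nonnegative solution $(\lambda,u)$. Let $B\Subset\Omega_\lambda$ be a ball. There is $s_0>0$ such that $f_{\lambda_n}(x,s)>\lambda_1(B)s$ for $x\in B$, $0<s\le s_0$ and large $n$. By \eqref{ball}, $\max_{\overline B}u_n>s_0$. So $u$ vanishes identically on no component of $\Omega_\lambda$, and hence $u$ is full.
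\end{proof}

The next bound follows the blow-up method of \cite{GS,BCN}. It uses two Liouville theorems for bounded nonnegative solutions. If $(N-2)p<N+2$, then $-\Delta U=U^p$ has only the zero solution in $\mathbb R^N$, and also in a half-space with zero boundary values \cite{GS}. For every $p>1$, the equation $-\Delta U=y_1U^p$ has only the zero solution in $\mathbb R^N$ \cite{PQ}.

Under \eqref{Hab} we fix balls $B_\pm\Subset\Omega$ and $c_0>0$ such that $\pm a\ge c_0$ and $b\ge c_0$ in $B_\pm$.

\begin{prop}\label{p:bound}
Under \eqref{Hab}, $\mathcal S$ is bounded in $\mathbb R\times C(\overline\Omega)$, uniformly in $q\in(0,1)$.
\end{prop}

\begin{proof}
Let $(\lambda,u)\in\mathcal S$ with $\pm\lambda>0$. By \eqref{ball}, some value $s>0$ of $u$ satisfies
\[
c_0(|\lambda|s^{q-1}+s^{p-1})\le\lambda_1(B_\pm).
\]
This bounds first $s$ and then $|\lambda|$, independently of $q$.

Suppose now that $M_n:=\max u_n=u_n(x_n)\to\infty$ for full solutions $u_n$ with parameters $\lambda_n,q_n$. Define $r_n>0$ by $M_n^{p-1}r_n^2(|b(x_n)|+r_n)=1$. Then $r_n\to0$, and $U_n(y):=u_n(x_n+r_ny)/M_n$ satisfies
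\[
-\Delta U_n=\frac{b(x_n+r_ny)}{|b(x_n)|+r_n}\,U_n^p+o(1).
\]
Along a subsequence, $x_n\to x_0$ and the coefficient converges locally uniformly to
\[
\bar b(y)=\theta_1+\theta_2\nabla b(x_0)\cdot y,\qquad\theta_2\ge0,\quad|\theta_1|+\theta_2=1.
\]
Also, $U_n$ converges to a solution of $-\Delta U=\bar bU^p$ with $0\le U\le U(0)=1$. It is defined in $\mathbb R^N$, or in a half-space with zero boundary values.

If $\theta_2>0$, then $b(x_0)=0$. So $x_0\in\Omega$, the limit domain is $\mathbb R^N$, and $\bar b$ is not constant. The second Liouville theorem excludes this. The first one excludes $\bar b\equiv1$. Finally, $\bar b\equiv-1$ is impossible because $U$ has an interior maximum at $0$.
\end{proof}

For positivity we adapt the continuity argument of \cite{KRU0}.

\begin{prop}\label{p:near1}\strut
\begin{enumerate}
\item Under \eqref{Hab}, property \eqref{pos} holds for $q$ close to $1$.
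\item Let $a$ change sign and let $b>0$ on $\overline\Omega$. If $p$ and $q$ are both close to $1$, then \eqref{pos} holds, and $\gamma_2(u)>0$ on $\mathcal S\setminus\{(0,0)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take nontrivial full solutions $u_n$ with parameters $\lambda_n,q_n,p_n$, where $q_n\to1$. In (i) we have $p_n=p$, and in (ii) we have $p_n\to1$. It suffices to prove the conclusions along a subsequence. The function $v_n:=u_n/\|u_n\|_\infty$ solves
\[
-\Delta v_n=\mu_nav_n^{q_n}+\nu_nbv_n^{p_n},\qquad\mu_n:=\lambda_n\|u_n\|_\infty^{q_n-1},\quad\nu_n:=\|u_n\|_\infty^{p_n-1}.
\]
If $\pm\mu_n>0$, then $v_n>0$ and $-\Delta v_n\ge c_0|\mu_n|v_n$ in $B_\pm$. Hence $\mu_n$ is bounded, by \eqref{ball}.

In (i), $\nu_n$ is bounded by Proposition \ref{p:bound}. Suppose that $\nu_n\to\infty$ in (ii). Rescaling by $\nu_n^{-1/2}$ at a maximum point then gives a solution $U>0$ of $-\Delta U=b(x_0)U$ in $\mathbb R^N$ or in a half-space. This contradicts \eqref{ball} on a large ball.

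Thus, along a subsequence, $\mu_n\to\mu$, $\nu_n\to\nu$, and $v_n\to v$ in $W$. The limit is nonnegative, has maximum $1$, and solves a linear equation with a bounded potential. So $v\gg0$, and hence $u_n\gg0$ for large $n$.

In (ii), $v$ is a first eigenfunction of $-\Delta-\mu a-\nu b$, with eigenvalue $0$. The linearized potential at $u_n$ is $V_n=q_n\mu_nav_n^{q_n-1}+p_n\nu_nbv_n^{p_n-1}$, and $\delta V_n\to\delta(\mu a+\nu b)$ uniformly. So $\gamma_2(u_n)$ converges to the second eigenvalue of that operator, which is positive.
\end{proof}

The last criterion of this section is a consequence of Theorem \ref{t1}, and is not used in its proof.

\begin{prop}\label{p:pos}
Let $b\ge0$. Assume that both Dirichlet problems $-\Delta w=\pm a(x)w^q$ have solutions $w_\pm\gg0$. Then \eqref{pos} holds.
\end{prop}

\begin{proof}
For $\lambda=0$ this is the strong maximum principle. Let $\pm\lambda>0$. A full solution $u$ is a supersolution of the problem with $b$ replaced by $0$. By Lemma \ref{l:small}, $|\lambda|^{1/(1-q)}w_\pm$ is a stable solution of that problem. Theorem \ref{t1}(i) gives $u\ge|\lambda|^{1/(1-q)}w_\pm$.
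\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t4}}

\subsection{Proof of Theorem \ref{t1}}

(i) For $\varepsilon\in(0,1)$ let
\[
u_\varepsilon:=u+\varepsilon,\qquad D_\varepsilon:=\{x\in\Omega:v>u_\varepsilon\},\qquad z_\varepsilon:=u_\varepsilon/v\ \mbox{ in }D_\varepsilon .
\]
In $D_\varepsilon$ both $v$ and $z_\varepsilon$ are bounded away from zero. Hence the functions
\[
\Phi(z_\varepsilon),\quad\phi_\varepsilon:=v\Phi(z_\varepsilon),\quad w_\varepsilon:=v\Psi(z_\varepsilon),\quad\frac{\kappa(z_\varepsilon)\phi_\varepsilon^2}v,\quad\frac{\rho(z_\varepsilon)\phi_\varepsilon^2}v,
\]
extended by zero, are Lipschitz on $\overline\Omega$ and belong to $H$. The last one is nonnegative. By stability and \eqref{fs},
\[
0\le\mathcal Q_v(\Phi(z_\varepsilon))\le\int_{D_\varepsilon}\Big(|\nabla\phi_\varepsilon|^2-f(x,v)\frac{\kappa\phi_\varepsilon^2}v+f(x,u_\varepsilon)\frac{\rho\phi_\varepsilon^2}v\Big).
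\]
We use the equation for $v$, the inequality for $u$, and $\nabla u=\nabla u_\varepsilon$. Lemmas \ref{l:picone} and \ref{l:test}, applied to $u_\varepsilon$ and $v$, then give
\begin{equation}\label{main}
\int_\Omega|\nabla w_\varepsilon|^2+\int_{D_\varepsilon}\tau(z_\varepsilon)\phi_\varepsilon^2|\nabla z_\varepsilon|^2
\le\int_{D_\varepsilon}\frac{\rho\phi_\varepsilon^2}v\big(f(x,u_\varepsilon)-f(x,u)\big).
\end{equation}
By \eqref{rhoPhi}, $\rho\phi_\varepsilon^2/v\le Cv^{1+q}u_\varepsilon^{-q}$. Also,
\[
f(x,u_\varepsilon)-f(x,u)\le(\lambda a)^+(u_\varepsilon^q-u^q)+C\varepsilon .
\]
So the right side of \eqref{main} is at most
\[
C\int_\Omega(\lambda a)^+v^{1+q}\Big(1-\frac{u^q}{u_\varepsilon^q}\Big)+C\varepsilon^{1-q}.
\]
As $\varepsilon\to0$ this tends to $C\int_{\{u=0\}}(\lambda a)^+v^{1+q}$, which is zero by assumption.

The functions $w_\varepsilon$ converge boundedly to the continuous function $w$ that equals $v\Psi(u/v)$ where $v>u$ and vanishes elsewhere. By \eqref{main}, $w$ is constant. If $w=0$, then $v\le u$, because $\Psi>0$ on $[0,1)$. This is always so in the Dirichlet case.

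Suppose that $w>0$. Then we are in the Neumann case, and $v>u$ on $\overline\Omega$. By \eqref{main} and Fatou's lemma, $\nabla(u/v)=0$ wherever $u>0$. Hence $u/v$ is constant, and so are $v$ and $u$. From $f(x,v)=0$ we get $b=-\lambda av^{q-p}$. If $u>0$, then $f(x,u)\le0$ gives $\lambda a\le0$. If $u=0$, the assumption on $u$ gives the same. On the other hand,
\[
0\le\mathcal Q_v(1)=(p-q)v^{q+1}\int_\Omega\lambda a .
\]
Thus $\lambda a\equiv b\equiv0$, which we have excluded.

(ii) Lemma \ref{l:exist} gives a stable full solution. By (i), any stable solution lies below every full solution, which proves the first assertion. Also by (i), two stable solutions that are positive on the same components of $\Omega_\lambda$ coincide. The empty set of components corresponds to the zero solution, and the bound $2^n-1$ follows.

(iii) By (i), $u$ is not stable, so $\gamma_1(u)<0$. The strong maximum principle gives $u>v$ in $\Omega$. In the Neumann case Hopf's lemma gives $u>v$ on $\overline\Omega$.

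Let $\phi\in C^1_c(\Omega)$ in the Dirichlet case, and $\phi\in C^1(\overline\Omega)$ in the Neumann case. Now $z=u/v>1$, so $\Theta_z$ is negative definite. From \eqref{fs}, the two equations and \eqref{picone} we obtain
\[
\int_\Omega\big(|\nabla\phi|^2-f_s(x,v)\phi^2\big)\ge\int_\Omega\phi^2\,\big|\Theta_z(\nabla v/v,\nabla z)\big| .
\]
By density and Fatou's lemma this holds for all $\phi\in H$.

Suppose that $\gamma_1(v)\le0$, and take for $\phi$ a first eigenfunction. Then $\nabla v\equiv\nabla z\equiv0$. So $f(x,\cdot)$ vanishes at two distinct positive constants for every $x$, and $f\equiv0$. This contradiction proves that $\gamma_1(v)>0$.

The middle one of three ordered positive solutions would have both $\gamma_1>0$ and $\gamma_1<0$. Finally, let $v\gg0$ with $\gamma_1(v)=0$. Any other full solution would lie above $v$ by (i). It would then be positive, and would force $\gamma_1(v)>0$. \qed

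\subsection{Proof of Theorem \ref{t2}}

We use large, rapidly oscillating weights to produce the term $\xi\xi'$ of Lemma \ref{l:xi} as an effective nonlinearity. This is the averaging effect known from Kapitza's pendulum; compare \cite{AP}.

\textit{Step 1: the effective nonlinearity.} Take $\sigma=p$, so that $R>8\sigma q$. By Lemma \ref{l:xi} and \eqref{tilde}, there is $\xi=As^q+Bs^p$, with $A,B>0$, such that $h:=\xi\xi'$ satisfies $\tilde h''(1)<0$. Since $h\ge qA^2s^{2q-1}$, we also have $\tilde h(t)\to\infty$ as $t\to0^+$.

Let $L$ be the tangent line of $\tilde h$ at $t=1$, lowered slightly. Then $\tilde h-L$ is positive near $0$ and at $1$, and it is negative at some point on each side of $1$. Thus there are $a_0,b_0\in\mathbb R$ such that
\[
g(s):=\xi(s)\xi'(s)+a_0s^q+b_0s^p
\]
has the following property. There are open intervals $I_1^-<I_1^+<I_2^-<I_2^+$, with disjoint compact closures in $(0,\infty)$, such that $g>0$ on $I_i^-$ and $g<0$ on $I_i^+$. Fix $s_i^\pm\in I_i^\pm$.

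\textit{Step 2: barriers for the effective problem.} Let $B_1,\dots,B_n\Subset\Omega$ be balls with disjoint closures, and let $D:=\Omega\setminus\bigcup_j\overline{B_j}$. For $\iota\in\{1,2\}^n$ and $\eta>0$, let $w_\iota^\pm$ solve
\[
-\Delta w=\pm\eta\ \mbox{ in }D,\qquad w=s_{\iota_j}^\pm\ \mbox{ on }\partial B_j,\qquad\mathcal Bw=0\ \mbox{ on }\partial\Omega .
\]
Extend $w_\iota^\pm$ smoothly to $\overline\Omega$, with values in $I_{\iota_j}^\pm$ on $\overline{B_j}$. For small $\eta$, the maximum principle gives $w_\iota^-\gg0$ and $w_\iota^-<w_\iota^+$ in $\Omega$.

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the balls, such that $g(w_\iota^-)>0>g(w_\iota^+)$ on its support for all $\iota$. Let $\theta:=K\chi$. For $K$ large,
\begin{equation}\label{barrier}
\Delta w_\iota^-+\theta^2g(w_\iota^-)>0>\Delta w_\iota^++\theta^2g(w_\iota^+)\quad\mbox{on }\overline\Omega .
\end{equation}

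\textit{Step 3: the weights.} Let $e(y):=\sqrt2\cos y$ and $y:=x_1/\varepsilon$. Define $a,b\in C_c^\infty(\Omega)$ by
\[
f(x,s)=a(x)s^q+b(x)s^p:=\varepsilon^{-1}\theta(x)e(y)\xi(s)+\theta(x)^2(a_0s^q+b_0s^p).
\]
For $w=w_\iota^\pm$ put $m:=\theta\xi(w)$ and
\[
\widehat w:=w+\varepsilon m\,e(y)+\varepsilon^2\Big(2\,\partial_1m\,e'(y)+\tfrac14\theta^2(\xi\xi')(w)\cos2y\Big).
\]
The corrections are supported in $\mathrm{supp}\,\theta$, where $w$ is bounded away from zero. Using $e''=-e$ and $e^2=1+\cos2y$, we obtain, uniformly on $\overline\Omega$,
\begin{align*}
\Delta\widehat w&=\Delta w-\varepsilon^{-1}m\,e(y)-\theta^2(\xi\xi')(w)\cos2y+O(\varepsilon),\\
f(x,\widehat w)&=\varepsilon^{-1}m\,e(y)+\theta^2g(w)+\theta^2(\xi\xi')(w)\cos2y+O(\varepsilon).
\end{align*}
Hence
\[
\Delta\widehat w+f(x,\widehat w)=\Delta w+\theta^2g(w)+O(\varepsilon).
\]
Fix $\varepsilon$ small. By \eqref{barrier}, $0\ll\widehat w_\iota^-\le\widehat w_\iota^+$ are a strict subsolution and a strict supersolution of $(P_1)$, for every $\iota$.

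\textit{Step 4: conclusion.} Let $u_\iota$ minimize $I$ between $\widehat w_\iota^-$ and $\widehat w_\iota^+$. It is a positive solution. The weights have compact support, so $f(x,\cdot)$ is uniformly Lipschitz between the barriers. The strong maximum principle and Hopf's lemma give $u_\iota-\widehat w_\iota^-\gg0$. So $u_\iota(1-t|\varphi|)$ is admissible for small $t\ge0$, and $u_\iota$ is stable as in Lemma \ref{l:exist}.

On $B_j$ the values of $u_\iota$ lie, up to $O(\varepsilon)$, between $\inf I_{\iota_j}^-$ and $\sup I_{\iota_j}^+$. Since $\sup I_1^+<\inf I_2^-$, the $2^n$ solutions are distinct. \qed

\subsection{Proof of Theorem \ref{t3}}

By Lemma \ref{l:compact}, $\mathcal S$ and $J$ are compact. Let $\omega\in W$ solve $-\Delta\omega=1$. For a small fixed $t>0$, $t(1+\omega)$ is a full supersolution whenever $|\lambda|$ is small. So $J$ is a neighborhood of $0$, by Theorem \ref{t1}(ii).

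Condition \eqref{defQ} passes to limits in $\mathcal S$, and the stable full solution is unique. Hence $\lambda\mapsto u_\lambda$ has a compact graph, and so it is continuous. The zero solution of $(P_0)$ is stable and full, so $u_0=0$.

From now on we assume \eqref{pos}.

\textit{Step 1: the set $\Sigma$.} Let
\[
\Sigma:=\{\lambda\in J\setminus\{0\}:\gamma_1(u_\lambda)=0\}.
\]
By Lemma \ref{l:small}, $\Sigma$ stays away from $0$, so it is compact. At $\lambda\in J\setminus(\Sigma\cup\{0\})$ the implicit function theorem gives a local analytic branch with $\gamma_1>0$. By uniqueness, this branch is $u_\lambda$. Thus $J\setminus\Sigma$ is open, and $\partial J\subset\Sigma$.

Let $\lambda_0\in\Sigma$. By Theorem \ref{t1}(iii), $u_{\lambda_0}$ is the only full solution of $(P_{\lambda_0})$. Since $\mathcal S$ is compact, Proposition \ref{p:local} describes \textit{all} full solutions for $\lambda$ near $\lambda_0$. Consequently, near $\lambda_0$,
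\begin{equation}\label{Jc}
J=\{c\le0\},\qquad\Sigma=\{c=0\},
\end{equation}
and there are exactly two positive solutions for $\lambda\in J\setminus\Sigma$.

Since $c$ is analytic, each point of $\Sigma$ is either isolated or interior. The non-isolated points therefore form a bounded subset of $\mathbb R$ that is open and closed, so there are none. Thus $\Sigma$ is finite. This proves (i), except for the existence of a second solution far from $\Sigma$, which will follow from (ii).

\textit{Step 2: the closed curves.} Let $(\alpha,\beta)$ be a component of $J\setminus\Sigma$, so that $\alpha,\beta\in\Sigma$. Set
\[
\mathcal U:=\{(\lambda,u)\in\mathcal S\setminus\{(0,0)\}:\alpha\le\lambda\le\beta,\ \gamma_1(u)\le0\}.
\]
This set is compact by Lemma \ref{l:small}. It meets the graph of $u_\lambda$ only at the tips $(\alpha,u_\alpha)$ and $(\beta,u_\beta)$. All its other points satisfy $\alpha<\lambda<\beta$ and $\gamma_1<0$.

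We claim that $\mathcal U$ is locally path connected. Near a tip, exactly one of the two local solutions is stable, so $\mathcal U$ is an arc ending at the tip. Near any other point, $\mathcal U$ coincides with the zero set of the analytic Fredholm map $\mathcal F$. As in \cite{Da}, a Lyapunov--Schmidt reduction identifies this zero set with a finite dimensional real analytic set. Such sets are triangulable \cite{Lo}, which proves the claim.

The component $\mathcal C$ of $\mathcal U$ containing $(\beta,u_\beta)$ is therefore compact, path connected, and open in $\mathcal U$. Consider the compact map
\[
u\mapsto(-\Delta)^{-1}f_\lambda(\cdot,u^+)
\]
on $\{u\in C^1(\overline\Omega):u=0\mbox{ on }\partial\Omega\}$. The part of $\mathcal C$ over $(\alpha,\beta)$ is open in the set of fixed points $(\lambda,u)$. By homotopy invariance, the total fixed point index of the slice $\mathcal C_\lambda$ does not depend on $\lambda\in(\alpha,\beta)$.

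For $\lambda$ near $\beta$ the slice is a single nondegenerate solution, so the index is $\pm1$. Hence no slice is empty. By compactness $\mathcal C$ has a point over $\alpha$, which can only be $(\alpha,u_\alpha)$. Thus $\mathcal C$ contains a simple arc joining the two tips. Together with the graph of $u_\lambda$ over $[\alpha,\beta]$, it forms the curve in (ii).

\textit{Step 3: the case $b\ge0$.} If $(\lambda,u)\in\mathcal S$ and $0<t<1$, then $tu$ is a full supersolution for the parameter $t^{1-q}\lambda$. So $J$ is an interval. At $\lambda_0\in\Sigma$, \eqref{trans} gives $\lambda_0c'(\lambda_0)>0$. Hence the turning point is quadratic, and $\lambda_0\in\partial J$ by \eqref{Jc}. This proves (iii). \qed

\subsection{Proof of Theorem \ref{t4}}

(i) This follows from Propositions \ref{p:bound} and \ref{p:near1}(i), since \eqref{pq} holds for $q\ge\frac19$.

(ii) We first construct a turning point for $q=1$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Let $h\in W$ solve $-\Delta h=\chi$, and put
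\[
u:=h\big(1+\tfrac12\chi\cos(mx_1)\big),\qquad\phi:=h\big(1-\tfrac12\chi\cos(mx_1)\big).
\]
Fix $m$ so large that $\int_\Omega\nabla u\cdot\nabla\phi<0$. Both functions are harmonic near $\partial\Omega$, so the equations
\[
-\Delta u=au+bu^p,\qquad-\Delta\phi=(a+pbu^{p-1})\phi
\]
define $a,b\in C_c^\infty(\Omega)$. They imply $\int_\Omega bu^p\phi=0$, and hence
\[
\int_\Omega au\phi=\int_\Omega\nabla u\cdot\nabla\phi<0.
\]
The proof of \eqref{fss} is valid for $q=1$ and $\sigma=p$. It gives $\int_\Omega f_{ss}\phi^3>0$, because $\phi/u$ is not constant.

So the function $G$ in the proof of Proposition \ref{p:local} satisfies $G=G_t=0$, $G_\lambda<0$ and $G_{tt}>0$ at $(\lambda,t)=(1,0)$. The Jacobian of $(G,G_t)$ with respect to $(\lambda,t)$ is then invertible. By the implicit function theorem, for all nearby weights and all $q$ near $1$ there is a degenerate positive solution near $u$, at some $\lambda_0$ near $1$. By continuity it has $\gamma_2>0$, hence $\gamma_1=0$, and it satisfies $c'(\lambda_0)<0$.

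Now replace $b$ by $b+\varepsilon$, where $\varepsilon>0$ is small and $-\varepsilon$ is a regular value of $b$. Add to $a$ a small smooth sign-changing function supported near $\partial\Omega$. Then \eqref{Hab} holds. For $q$ close to $1$, assertion (i) and \eqref{Jc} show that the values slightly below $\lambda_0$ are not in $J$. Since $0$ and $\lambda_0$ belong to $J$, the set $J$ is disconnected.

(iii) By Propositions \ref{p:bound} and \ref{p:near1}(ii), Theorem \ref{t3}(iii) applies, and every unstable solution has $\gamma_1<0<\gamma_2$. Such solutions are nondegenerate. By compactness of $\mathcal U$ and the implicit function theorem, their number is constant on $(\Lambda_-,\Lambda_+)$. It equals one near $\Lambda_+$. Hence $\mathcal S$ consists of two continuous graphs over $[\Lambda_-,\Lambda_+]$ that meet only at their endpoints. \qed

\end{document}
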